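\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\allowdisplaybreaks[2]

\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\bfseries Nordhaus--Gaddum type upper bounds for the normalized algebraic connectivity of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
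\maketitle

\begin{abstract}
Let $\lambda_2(G)$ be the second smallest normalized Laplacian eigenvalue of a graph $G$ of order $n$, and let $\bar G$ be the complement of $G$.
Kempton, Muthuprakash and Zaitzeff [arXiv, 2026] conjectured that $\lambda_2(G)+\lambda_2(\bar G)\le 2-c/\sqrt n$ for an absolute constant $c>0$.
We first prove this conjecture and find the exact maximum for all sufficiently large $n$. It has the expansion
\[
\max_G\bigl(\lambda_2(G)+\lambda_2(\bar G)\bigr)=2-n^{-1/2}-\tfrac32n^{-5/6}+n^{-1}+O(n^{-7/6}).
\]
Up to complementation, every extremal graph is a complete graph with $(1+o(1))n^{2/3}$ pendant edges attached at distinct vertices.

Next, we show that graphs of the same family are the only maximizers of $\lambda_2(G)\lambda_2(\bar G)$ for large $n$.

Finally, we prove that
\[
\max_G\,\min\{\lambda_2(G),\lambda_2(\bar G)\}=1-\Bigl(\sqrt{2/3}+o(1)\Bigr)n^{-1/2}.
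\]
This value is attained asymptotically by split graphs defined by quadratic residues. In particular, conference graphs are not optimal for any of the three problems when $n$ is large.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges.
Let $G$ be a graph of order $n\ge2$ with vertex set $V$ and complement $\bar G$.
The neighborhood of a vertex $v$ is $N_G(v)$, and $v$ is pendant if it has exactly one neighbor.
The adjacency matrix and the diagonal matrix of degrees are $A(G)$ and $D(G)$.
The normalized Laplacian is
\[
\mathcal L(G)=D(G)^{-1/2}\bigl(D(G)-A(G)\bigr)D(G)^{-1/2},
\]
where the entry of $D(G)^{-1/2}$ at an isolated vertex is taken to be $0$.
Its second smallest eigenvalue $\lambda_2(G)$ is the normalized algebraic connectivity of $G$.
For a connected graph it equals the spectral gap of the simple random walk~\cite{Chung}.

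Inequalities that involve the values of a parameter on both $G$ and $\bar G$ go back to the work of Nordhaus and Gaddum~\cite{NG} on the chromatic number.
For the algebraic connectivity $\mu_2$ of the combinatorial Laplacian, Einollahzadeh and Karkhaneei~\cite{EK} proved that $\mu_2(G)+\mu_2(\bar G)\ge1$.
Kempton, Muthuprakash and Zaitzeff~\cite{KMZ} proved that this sum is at most $n-3$ if $n\ge8$ and both graphs are connected.
These proofs use the fact that the Laplacian spectrum of $G$ determines that of $\bar G$ by a simple formula. There is no such formula for the normalized Laplacian.

Lower bounds for $\lambda_2$ are now well understood.
Faught, Kempton and Knudson~\cite{FKK} conjectured that $\max\{\lambda_2(G),\lambda_2(\bar G)\}\ge 2/(n-1)$ for $n\ge5$.
Kim and Madras~\cite{KM} obtained the correct order of magnitude, and Sun, Zhang and Das~\cite{SZD} proved the conjecture for $n\ge488$.
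The last paper also gives asymptotically sharp lower bounds when $G$ and $\bar G$ are both connected.
In the opposite direction there is the following conjecture~\cite[Conjecture~2]{KMZ}, stated there with $O(1/\sqrt n)$ in place of $c/\sqrt n$.

\begin{conjecture}\label{conj}
There is a constant $c>0$ such that $\lambda_2(G)+\lambda_2(\bar G)\le2-c/\sqrt n$ for every graph $G$ of order $n\ge3$.
\end{conjecture}

For $2\le j\le n/2$, let $\cS_{n,j}$ be the graph obtained from the complete graph $K_{n-j}$ by attaching one pendant vertex to each of $j$ of its vertices.
The examples considered in~\cite{KMZ} are strongly regular graphs and the graphs $\cS_{n,n/2}$.
A conference graph has sum $2-2/(\sqrt n+1)$, and $\cS_{n,n/2}$ has sum $2-(\sqrt2+o(1))/\sqrt n$.
For regular graphs with density bounded away from $0$ and $1$, a bound of the conjectured form follows from Goldberg's estimate of the Laplacian spread~\cite[Theorem~3.6]{Goldberg}.
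We know of no earlier bound of this form for all graphs.

Our main theorem solves the extremal problem for large $n$. It yields Conjecture~\ref{conj} (see Corollary~\ref{cor:all}).

\begin{theorem}\label{thm:sum}
Let $a_{n,j}$ and $b_{n,j}$ be the positive roots of
\[
(n-j)x^2+x=1\qquad\text{and}\qquad (j-1)\bigl((n-2)x^2+x\bigr)=1,
\]
respectively. If $n$ is sufficiently large, then every graph $G$ of order $n$ satisfies
\[
\lambda_2(G)+\lambda_2(\bar G)\le 2-\min_{2\le j\le n/2}(a_{n,j}+b_{n,j})
=2-n^{-1/2}-\tfrac32n^{-5/6}+n^{-1}+O(n^{-7/6}).
\]
The bound is attained exactly when $G$ or $\bar G$ is isomorphic to $\cS_{n,j}$ for a minimizing $j$. Every such $j$ is $(1+o(1))n^{2/3}$.
\end{theorem}

We prove a stronger statement (Lemma~\ref{lem:stability}): up to complementation, every graph whose sum is close enough to the maximum is some $\cS_{n,j}$.
This also settles the problem for the product.

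\begin{theorem}\label{thm:product}
If $n$ is sufficiently large, then every graph $G$ of order $n$ satisfies
\[
\lambda_2(G)\lambda_2(\bar G)\le\max_{2\le j\le n/2}(1-a_{n,j})(1-b_{n,j})
=1-n^{-1/2}-\tfrac32n^{-5/6}+n^{-1}+O(n^{-7/6}).
\]
The bound is attained exactly when $G$ or $\bar G$ is isomorphic to $\cS_{n,j}$ for a maximizing $j$.
\end{theorem}

One can also ask how large the two spectral gaps can be simultaneously.
Conference graphs and the extremal graphs above both give $1-(1+o(1))/\sqrt n$. The optimal constant is smaller.

\begin{theorem}\label{thm:min}
The maximum of $\min\{\lambda_2(G),\lambda_2(\bar G)\}$ over all graphs $G$ of order $n$ is
\[
1-\Bigl(\sqrt{2/3}+o(1)\Bigr)n^{-1/2}.
\]
\end{theorem}

\section{Preliminaries}

The identity matrix, the all-ones matrix and the all-ones vector are $I$, $J$ and $\one$.
For $Z\subseteq V$, the vector $\bx_Z$ agrees with $\bx$ on $Z$ and vanishes elsewhere. Thus $\one_Z$ is the indicator vector of $Z$, and we put $\be_v=\one_{\{v\}}$.
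We use $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix.
Put
\[
\nu(G)=1-\lambda_2(G).
\]
If $G$ is connected, then $\nu(G)$ is the second largest eigenvalue of $D(G)^{-1/2}A(G)D(G)^{-1/2}$.

\begin{lemma}[{\cite[Lemma~1.7]{Chung}}]\label{lem:chung}
Let $G$ have order $n\ge2$. Then $\lambda_2(G)\le n/(n-1)$, and $\lambda_2(G)\le1$ unless $G$ is complete.
If $G$ is disconnected, then $\lambda_2(G)=0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1]{Haynsworth}}]\label{lem:schur}
Let $M=\left(\begin{smallmatrix}M_1&R\\R\T&M_2\end{smallmatrix}\right)$ be real symmetric, with $M_2$ negative definite.
Then $M$ and the Schur complement $M_1-RM_2^{-1}R\T$ have the same nullity and the same number of positive eigenvalues.
\end{lemma}

We use Lemma~\ref{lem:schur} to locate a second eigenvalue, as is done for the combinatorial Laplacian in~\cite[Section~3]{CGW}.

\begin{lemma}\label{lem:spider}
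For $2\le j\le n/2$ we have $\nu(\cS_{n,j})=a_{n,j}$ and $\nu(\overline{\cS_{n,j}})=b_{n,j}$. Moreover,
\[
\min_j\,(a_{n,j}+b_{n,j})=n^{-1/2}+\tfrac32n^{-5/6}-n^{-1}+O(n^{-7/6}),
\]
and $a_{n,j}+b_{n,j}\le n^{-1/2}+(\frac32+o(1))n^{-5/6}$ implies $j=(1+o(1))n^{2/3}$.
\end{lemma}

\begin{proof}
Let $F$ be connected and $x<1$. By Sylvester's law of inertia, $x=\nu(F)$ if $A(F)-xD(F)$ is singular and has at most one positive eigenvalue.

Take $F=\cS_{n,j}$ and $x=a_{n,j}$, and eliminate the block $-xI$ of the pendant vertices.
The Schur complement is $J-\Delta$, where $\Delta$ is diagonal.
The entry of $\Delta$ is $1+(n-j)x-1/x=0$ at each of the $j\ge2$ vertices with a pendant neighbor, and it is positive elsewhere.
So $J-\Delta$ is singular and has at most one positive eigenvalue.

Take $F=\overline{\cS_{n,j}}$ and $x=b_{n,j}$, and eliminate the block of the independent set of size $n-j$.
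The Schur complement is the $j\times j$ matrix
\[
J-\bigl(1+(n-2)x\bigr)I+\frac{n-2j}{xj}J+\frac{(j-2)J+I}{x(j-1)},
\]
which is a positive multiple of $J$. Lemma~\ref{lem:schur} now gives both eigenvalues.

Solving the quadratic equations, we get
\[
a_{n,j}=\sqrt{\tfrac1{n-j}+\tfrac1{4(n-j)^2}}-\tfrac1{2(n-j)},\qquad
b_{n,j}=\sqrt{\tfrac1{(j-1)(n-2)}+\tfrac1{4(n-2)^2}}-\tfrac1{2(n-2)}.
\]
Write $j=zn^{2/3}$ and $g(z)=z/2+z^{-1/2}$. For every $j$, we have $a_{n,j}+b_{n,j}\ge n^{-1/2}+g(z)n^{-5/6}-O(n^{-1})$.
If $z$ is bounded away from $0$ and $\infty$, then
\[
a_{n,j}+b_{n,j}=n^{-1/2}+g(z)n^{-5/6}-n^{-1}+O(n^{-7/6}).
\]
The function $g$ is convex and has its unique minimum $g(1)=3/2$ at $z=1$. The remaining assertions follow.
\end{proof}

From now on, unless stated otherwise, $G$ and $\bar G$ are both connected.
Write $A,D$ for the adjacency and degree matrices of $G$, and $B,\bar D$ for those of $\bar G$.
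Let $d_v$ and $h_v=n-1-d_v$ be the degrees of $v$ in $G$ and $\bar G$, and let $\bd,\bh$ be the degree vectors. Put
\[
p_v=\frac{d_v}n,\quad T_v=N_{\bar G}(v),\quad d(Z)=\sum_{v\in Z}d_v,\quad h(Z)=\sum_{v\in Z}h_v,\quad m=d(V),\quad \bar m=h(V).
\]
The centered degree vector is $\bff=\bd-\frac mn\one=\frac{\bar m}n\one-\bh$.

Fix real numbers $a\in[\nu(G),1]$ and $b\in[\nu(\bar G),1]$. They are nonnegative by Lemma~\ref{lem:chung}. Define
\[
X=A-aD,\quad Y=B-b\bar D,\quad \Lambda=I+aD+b\bar D,\quad
P=\frac{\bd\bd\T}m-X,\quad Q=\frac{\bh\bh\T}{\bar m}-Y.
\]
The matrix $D^{-1/2}AD^{-1/2}$ has the unit eigenvector $D^{1/2}\one/\sqrt m$ with eigenvalue $1$, and its other eigenvalues are at most $a$.
Hence $P$ is positive semidefinite, and so is $Q$.
Since $X+Y=J-\Lambda$, expanding $\bd$ and $\bh$ in terms of $\one$ and $\bff$ gives
\begin{equation}\label{eq:PQ}
P+Q=\Lambda-\frac1nJ+\Bigl(\frac1m+\frac1{\bar m}\Bigr)\bff\bff\T.
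\end{equation}
This identity takes the place of the missing relation between the two spectra.

\begin{lemma}\label{lem:local}
For nonempty $Z\subseteq V$, the principal submatrix of $D^{-1/2}AD^{-1/2}$ indexed by $Z$ has norm at most $a+d(Z)/m$.
In particular, for every $\by$ supported on $Z$,
\begin{equation}\label{eq:local}
\one_Z\T A\one_Z\le\Bigl(a+\frac{d(Z)}m\Bigr)d(Z),\qquad
\sum_{u\in Z}\frac{(A\by)_u^2}{d_u}\le\Bigl(a+\frac{d(Z)}m\Bigr)^2\by\T D\by.
\end{equation}
The same statements hold for $\bar G$, with $B,\bar D,b,h,\bar m$ in place of $A,D,a,d,m$.
\end{lemma}

\begin{proof}
If $\by$ is supported on $Z$, then $(\bd\T\by)^2\le d(Z)\,\by\T D\by$.
So $\by\T P\by\ge0$ gives $\by\T A\by\le(a+d(Z)/m)\,\by\T D\by$.
The norm of a nonnegative symmetric matrix is its largest eigenvalue.
\end{proof}

For nonempty $Z\subseteq V$, let $\Pi_Z$ be the orthogonal projection onto the space of vectors that are supported on $Z$ and orthogonal to $\one$ and $\bff$.
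Put $\theta_Z=\max_{v\in Z}\Lambda_{vv}$.
Let $\bt^Z$ be the unit vector in the direction of $\bff_Z-|Z|^{-1}(\one_Z\T\bff)\one_Z$, or $\mathbf 0$ if this vector is zero. Then
\begin{equation}\label{eq:projection}
\|\Pi_Z\bz\|^2=\|\bz_Z\|^2-\frac{(\one_Z\T\bz)^2}{|Z|}-(\bz\T\bt^Z)^2\qquad(\bz\in\mathbb R^V).
\end{equation}
For $Z=V$ we write $\Pi$, $\theta$ and $\bt$. Thus $\bt=\bff/\|\bff\|$ if $G$ is not regular.

\begin{lemma}\label{lem:rows}
Let $Z\subseteq V$ be nonempty. Then the following hold.
\begin{enumerate}
\item[\textup{(i)}] For every $\bx$, we have $\|\Pi_ZX\bx\|^2\le\theta_Z\,\bx\T P\bx$ and $\|\Pi_ZY\bx\|^2\le\theta_Z\,\bx\T Q\bx$.
\item[\textup{(ii)}] For all $u,v\in V$,
\begin{align}
1-\frac{d_u}n+a^2d_u-\frac{(X\bt)_u^2}{d_u}&\le\theta\Bigl(a+\frac{d_u}m\Bigr),\label{eq:R1}\\
1-\frac{h_v}n+b^2h_v-\frac{(Y\bt)_v^2}{h_v}&\le\theta\Bigl(b+\frac{h_v}{\bar m}\Bigr),\label{eq:R2}\\
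\frac{|T_v\cap Z|}{h_v}-\frac{h_v}{|Z|}-\frac{(Y\bt^Z)_v^2}{h_v}&\le\theta_Z\Bigl(b+\frac{h_v}{\bar m}\Bigr).\label{eq:R3}
\end{align}
\item[\textup{(iii)}] For every $\bz$, we have $\sum_{v\in V}(Y\bz)_v^2/h_v\le(1+b)^2\,\bz\T\bar D\bz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $\by=\Pi_ZX\bx$ is orthogonal to $\one$, $\bff$ and $\bd$.
Hence $\|\by\|^2=\by\T X\bx=-\by\T P\bx$.
By Eq.~\eqref{eq:PQ},
\[
\by\T P\by\le\by\T(P+Q)\by=\by\T\Lambda\by\le\theta_Z\|\by\|^2.
\]
The Cauchy--Schwarz inequality for $P$ gives $\|\by\|^4\le\theta_Z\|\by\|^2\,\bx\T P\bx$. The proof for $Y$ is the same.

(ii) The vector $X\be_u=\one_{N_G(u)}-ad_u\be_u$ has squared norm $d_u+a^2d_u^2$ and coordinate sum $(1-a)d_u$. Also, $P_{uu}=ad_u+d_u^2/m$.
So (i) and Eq.~\eqref{eq:projection} give Eq.~\eqref{eq:R1}, and Eq.~\eqref{eq:R2} follows by symmetry.
The restriction of $Y\be_v$ to $Z$ has squared norm at least $|T_v\cap Z|$ and coordinate sum in $[-h_v,h_v]$. This gives Eq.~\eqref{eq:R3}.

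(iii) This follows from $\|\bar D^{-1/2}Y\bar D^{-1/2}\|\le1+b$.
\end{proof}

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:sum}}

We call a sequence of triples $(G,a,b)$ as above \emph{admissible} if $n\to\infty$ and the limits
\[
\alpha=\lim a\sqrt n,\qquad \beta=\lim b\sqrt n,\qquad \mu=\lim\frac\theta{\sqrt n},\qquad \rho=\lim\frac m{n^2}
\]
exist and are finite.
Every sequence with $n\to\infty$ and $a,b=O(n^{-1/2})$ has an admissible subsequence.
Asymptotic notation refers to the sequence, and error terms that depend on a vertex are uniform over the vertices under discussion. We have
\begin{equation}\label{eq:Lambda}
\Lambda_{vv}/\sqrt n=\alpha p_v+\beta(1-p_v)+o(1).
\end{equation}
Hence $\mu\le\max\{\alpha,\beta\}$, and $\mu=\alpha$ if $a=b$.
In Lemmas~\ref{lem:dense}--\ref{lem:estimates} we fix an admissible sequence.

\begin{lemma}\label{lem:dense}
If $0<\rho<1$, then $\alpha+\beta>1$. If in addition $a=b$, then $\alpha^2\ge2/3$.
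\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\min_vp_v$ and $\max_vp_v$ converge, and that the empirical distribution of the numbers $p_v$ converges weakly.
The limit distribution has mean $\rho$ and variance $\sigma^2=\lim\|\bff\|^2/n^3$.
The right-hand sides of Eqs.~\eqref{eq:R1} and~\eqref{eq:R2} tend to $\alpha\mu$ and $\beta\mu$.

By Eq.~\eqref{eq:PQ}, $\|P\|=O(n)$. So Lemma~\ref{lem:rows}(i) gives $\|\Pi X\|=o(n)$, and hence $\|\Pi A\|=o(n)$.
Since $I-\Pi=J/n+\bt\bt\T$, we obtain
\begin{equation}\label{eq:rank-two}
A=\frac m{n^2}J+\frac{\|\bff\|}n(\one\bt\T+\bt\one\T)+\omega\,\bt\bt\T+E,\qquad \omega=\bt\T A\bt,\quad\|E\|=o(n).
\end{equation}
The inequalities $\bt\T P\bt\ge0$ and $\bt\T Q\bt\ge0$ give
\begin{equation}\label{eq:omega}
-1-bn-\|\bff\|^2/\bar m\le\omega\le an+\|\bff\|^2/m.
\end{equation}

\emph{Case 1.} $\sigma=0$.
Then $\|A\bt\|=o(n)$, so $X\bt$ and $Y\bt=-X\bt-\Lambda\bt$ have norm $o(n)$.
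Thus we can choose a vertex $u$ with $p_u\to\rho$ such that $(X\bt)_u$ and $(Y\bt)_u$ are $o(\sqrt n)$.
Eqs.~\eqref{eq:R1} and~\eqref{eq:R2} at $u$ give
\[
1-\rho+\alpha^2\rho\le\alpha\mu,\qquad\rho\le\beta\mu.
\]
Hence $\alpha,\beta>0$ and $(\alpha+\beta)^2>(\alpha+\beta)\mu\ge1$.
If $a=b$, then the first inequality gives $\alpha\ge1$.

\emph{Case 2.} $\sigma>0$.
Now $t_v=(p_v-\rho+o(1))/(\sigma\sqrt n)$ for all $v$, so $(X\bt)_u^2/d_u=O(p_u)$ and $(Y\bt)_v^2/h_v=O(h_v/n)$.
By Eqs.~\eqref{eq:R1} and~\eqref{eq:R2},
\begin{equation}\label{eq:extreme}
\alpha\mu\ge1\ \text{ if }\ \min_vp_v\to0,\qquad\beta\mu\ge1\ \text{ if }\ \max_vp_v\to1.
\end{equation}

Suppose that neither alternative in Eq.~\eqref{eq:extreme} occurs.
Let $r$ and $s$ be the least and greatest points of the support of the limit distribution, so $0<r<\rho<s<1$.
By Eq.~\eqref{eq:omega}, we may assume that $\omega/n\to\gamma\sigma^2$ with $-1/(1-\rho)\le\gamma\le1/\rho$. Put
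\[
\ell(x)=1+\gamma(x-\rho),\qquad W(x,y)=x+\ell(x)(y-\rho),\qquad w=W(r,s).
\]
Then $\ell\ge0$ on $[0,1]$, and $W$ is symmetric and affine in each variable.
Eq.~\eqref{eq:rank-two} gives
\begin{equation}\label{eq:kernel}
A_{uv}=W(p_u,p_v)+o(1)+E_{uv},\qquad (A\bt)_u=\bigl(\sigma\ell(p_u)+o(1)\bigr)\sqrt n+(E\bt)_u.
\end{equation}

Since $\|E\bt\|=o(n)$, we can choose $u,v$ with $p_u\to r$ and $p_v\to s$ such that $(E\bt)_u$ and $(E\bt)_v$ are $o(\sqrt n)$.
All but $o(n)$ vertices $y$ satisfy $r-o(1)\le p_y\le s+o(1)$.
So the identities $(A\bt)_u=\sum_{y\in N_G(u)}t_y$ and $(A\bt)_v=-t_v-\sum_{y\in T_v}t_y$ give
\[
\sigma\ell(r)\le r(s-\rho)/\sigma,\qquad\sigma\ell(s)\le(1-s)(\rho-r)/\sigma.
\]
We have $(X\bt)_u=(A\bt)_u+O(1)$ and $(Y\bt)_v=-(A\bt)_v+O(1)$. Therefore
\begin{align*}
\lim\frac{(X\bt)_u^2}{d_u}&=\frac{\sigma^2\ell(r)^2}{r}\le\ell(r)(s-\rho)=w-r,\\
\lim\frac{(Y\bt)_v^2}{h_v}&=\frac{\sigma^2\ell(s)^2}{1-s}\le\ell(s)(\rho-r)=s-w.
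\end{align*}
Substituting in Eqs.~\eqref{eq:R1} and~\eqref{eq:R2}, we obtain
\begin{equation}\label{eq:two-sided}
1-w+\alpha^2r\le\alpha\mu,\qquad w+\beta^2(1-s)\le\beta\mu.
\end{equation}

By Eqs.~\eqref{eq:extreme} and~\eqref{eq:two-sided}, $(\alpha+\beta)\mu\ge1$ throughout Case~2.
If $\alpha+\beta\le1$, then $\mu=1$, and by symmetry we may assume that $(\alpha,\beta)=(1,0)$.
Eq.~\eqref{eq:Lambda} then forces $\max_vp_v\to1$, which contradicts Eq.~\eqref{eq:extreme}. Thus $\alpha+\beta>1$.

Finally, let $a=b$ and put $z=\alpha^2=\alpha\mu=\beta\mu$.
We may assume that $z<1$, so that Eq.~\eqref{eq:two-sided} holds.
For each $\varepsilon>0$, the set $Z=\{y:|p_y-r|<\varepsilon\}$ has $\Omega(n)$ elements.
By Eq.~\eqref{eq:kernel},
\[
0\le\one_Z\T A\one_Z=\bigl(W(r,r)+O(\varepsilon)\bigr)|Z|^2+o(n^2).
\]
Hence $W(r,r)\ge0$. In the same way, $W(s,s)\le1$.
Write $\rho=(1-\tau)r+\tau s$ with $0<\tau<1$. Then
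\[
r=W(r,\rho)\ge\tau w,\qquad 1-s=1-W(s,\rho)\ge(1-\tau)(1-w).
\]
Inserting these bounds in Eq.~\eqref{eq:two-sided} gives
\[
(1-z)(1-w)\le z(1-\tau)w,\qquad(1-z)w\le z\tau(1-w).
\]
These inequalities imply $0<w<1$. Multiplying them, we get $(1-z)^2\le z^2\tau(1-\tau)\le z^2/4$. Hence $z\ge2/3$.
\end{proof}

It remains to treat $\rho\in\{0,1\}$, and by symmetry it suffices to take $\rho=1$.
In this case the average degree $k=\bar m/n$ of $\bar G$ satisfies $1\le k=o(n)$.
Also, $f_v=k-h_v$, $\|\bff\|^2\le kn^2$, and $\theta d_u/m=O(n^{-1/2})$.
For $c>0$ put
\[
U_c=\{v\in V:h_v\ge cn\},\qquad\text{so that }|U_c|\le k/c.
\]

\begin{lemma}\label{lem:hubs}
Let $\rho=1$, and suppose that $\beta\mu<1$ or $(\alpha,\beta)=(0,1)$. Then
\begin{equation}\label{eq:mass}
\sum_{v\in V}h_vt_v^2\ge(1-\beta\mu-o(1))n,
\end{equation}
and there is a constant $c>0$ with $|U_c|\ge ck$ for all large $n$. In particular, $\|\bff\|^2=\Theta(kn^2)$.
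\end{lemma}

\begin{proof}
Put $q=1-\beta\mu$. Call $v$ \emph{light} if $h_v\le k\min\{(n/k)^{1/2},n^{1/4}\}$.
All but $o(n)$ vertices are light, and a light vertex has $h_v=o(n)$ and $\theta h_v/\bar m=o(1)$.
By Eq.~\eqref{eq:R2},
\begin{equation}\label{eq:light}
(Y\bt)_v^2\ge(q-o(1))h_v\qquad(v\text{ light}).
\end{equation}
Lemma~\ref{lem:rows}(iii) now gives Eq.~\eqref{eq:mass}.

\medskip
\noindent\textbf{Claim.} There are constants $c,C>0$ such that, for large $n$, the set $U_c$ is nonempty and at most $cn/2$ vertices have $h_v>C|U_c|$.

\begin{proof}[Proof of the claim]
First let $q>0$, and put $c=q/2$.
By Eq.~\eqref{eq:mass}, $\|\bt_{U_c}\|^2\ge q/2-o(1)$. So $U_c\ne\varnothing$ and $\|\bff\|^2=O(|U_c|n^2)$.
Put $\varepsilon=qc/80$ and $Z=U_\varepsilon$.
Since $|Z|(\varepsilon n-k)^2\le\|\bff\|^2$, we have $|Z|=O(|U_c|)$.

Lemma~\ref{lem:rows}(iii) gives $\sum_v(Y\bt_{V\setminus Z})_v^2/h_v\le4\varepsilon n$.
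Thus at most $cn/5$ vertices satisfy $(Y\bt_{V\setminus Z})_v^2>qh_v/4$.
Every other light vertex $v$ lies outside $Z$, and Eq.~\eqref{eq:light} gives
\[
(\sqrt q/2-o(1))\sqrt{h_v}\le|(Y\bt_Z)_v|=|(B\bt_Z)_v|\le\sqrt{|Z|}.
\]
So $h_v=O(|U_c|)$ for these vertices, as required.

Now let $q\le0$. Then $(\alpha,\beta,\mu)=(0,1,1)$.
Put $c=1/2$ and $K=V\setminus U_{1/2}$.
By Eq.~\eqref{eq:Lambda}, there is a vertex $u_0$ with $d_{u_0}=o(n)$, so $U_{1/2}\ne\varnothing$.
Since $ad_u=o(\sqrt{d_u})$, Eq.~\eqref{eq:R1} gives
\begin{equation}\label{eq:alpha-zero}
(A\bt)_u^2\ge(1-p_u-o(1))d_u\qquad(u\in V).
\end{equation}
Taking $u=u_0$ and using the Cauchy--Schwarz inequality, we get $\|\bt_{N_G(u_0)}\|\to1$.
Hence $\sum_v|t_v|=o(\sqrt n)$.
For $u\in K$ we have $d_u\ge n/2-1$, so Eq.~\eqref{eq:alpha-zero} now gives $p_u=1-o(1)$.

Thus $\max_{u\in K}h_u=o(n)$ and $\theta_K=o(\sqrt n)$.
By Lemma~\ref{lem:rows}(iii), $\sum_v(Y\bt^K)_v^2/h_v=o(n)$.
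Applying Eq.~\eqref{eq:R3} with $Z=K$ to the light vertices, we see that all but $o(n)$ vertices satisfy $|T_v\cap K|\le h_v/2$.
Each of them has $h_v\le2|U_{1/2}|$.
\end{proof}

Put $Z=U_c\cup\{v:h_v\le C|U_c|\}$. Then $h(Z)\le(C+1)|U_c|n$.
By the claim, every vertex of $U_c$ has at least $cn/2$ neighbors in $Z$ in the graph $\bar G$. So $\one_Z\T B\one_Z\ge c|U_c|n/2$.
Lemma~\ref{lem:local} for $\bar G$ gives
\[
\frac c{2(C+1)}\le b+\frac{(C+1)|U_c|}k.
\]
Since $b\to0$, we have $|U_c|\ge ck$ after decreasing $c$.
Finally, $\|\bff\|^2\ge|U_c|(cn-k)^2=\Omega(kn^2)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Under the hypotheses of Lemma~\ref{lem:hubs}, we have $\alpha>0$. If in addition $a=b$, then $\alpha\ge1$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:hubs}.
It suffices to show that either $\alpha\ge1$ or, along a subsequence, there is a vertex $u$ with
\begin{equation}\label{eq:good-vertex}
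u\in U_c,\qquad(X\bt)_u^2=o(d_u).
\end{equation}
Indeed, in the latter case we may assume that $p_u\to p\le1-c$.
Then Eq.~\eqref{eq:R1} gives $1-p+\alpha^2p\le\alpha\mu$, which implies both assertions.
By Lemma~\ref{lem:hubs},
\[
\max_v|t_v|=O(k^{-1/2}),\qquad\sum_v|t_v|\le2\bar m/\|\bff\|=O(k^{1/2}).
\]
Passing to a subsequence, we have two cases.

\emph{Case 1.} $k\to\infty$.
Put $\eta=(k/n)^{1/3}$ and $Z=U_\eta$, so $U_c\subseteq Z$ for large $n$.
We have $\|\bff_{V\setminus Z}\|^2\le nk^2+\eta n\bar m=o(kn^2)$, so $\|\bt_{V\setminus Z}\|=o(1)$.
Also, $d(Z)/m=O(k/(\eta n))$. By Eq.~\eqref{eq:local},
\[
\sum_{u\in Z}\frac{(A\bt_Z)_u^2}{d_u}\le\Bigl(a+\frac{d(Z)}m\Bigr)^2n=O(1+k\eta)=o(k).
\]
Hence some $u\in U_c$ has $(A\bt_Z)_u=o(\sqrt{d_u})$.
The terms $(A\bt_{V\setminus Z})_u$ and $ad_ut_u$ are also $o(\sqrt{d_u})$. This proves Eq.~\eqref{eq:good-vertex}.

\emph{Case 2.} $k=O(1)$.
Choose $u\in U_c$. We first show that $p_u\to0$.
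Otherwise $p_u\ge\varepsilon$ along a subsequence, for some $\varepsilon\in(0,c]$.
Choose a constant $L$ such that $K_0=\{v:h_v\le L\}$ omits at most $\varepsilon n/2$ vertices.
Applying Lemma~\ref{lem:local} to an edge of $\bar G$ inside $K_0$ would give $1/L\le b+2L/\bar m=o(1)$.
So $K_0$ is independent in $\bar G$.

The sets $Z_1=K_0\cap T_u$ and $Z_2=K_0\setminus T_u$ each have at least $\varepsilon n/2$ vertices.
Put $\by=\one_{Z_1}/h(Z_1)-\one_{Z_2}/h(Z_2)$. Then $\bh\T\by=0$ and $\by\T B\by=0$. Thus
\[
\by\T Q\by=O(b/n),\qquad Q_{uu}=O(n),\qquad|(Q\by)_u|=|Z_1|/h(Z_1)\ge1/L.
\]
The Cauchy--Schwarz inequality for $Q$ gives $L^{-2}=O(b)$, a contradiction. So $p_u\to0$.

If $d_u\to\infty$, then $|(X\bt)_u|\le\sum_v|t_v|+ad_u=o(\sqrt{d_u})$, and Eq.~\eqref{eq:good-vertex} holds.
Otherwise we may assume that $d_u$ is bounded.
Row $u$ of $D^{-1/2}AD^{-1/2}$ has norm at least $n^{-1/2}$.
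So Lemma~\ref{lem:local} with $Z=N_G(u)\cup\{u\}$ gives $n^{-1/2}\le a+O(1/n)$, and hence $\alpha\ge1$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $\alpha+\beta\le1$, then $(\rho,\alpha,\beta)=(1,1,0)$ or $(\rho,\alpha,\beta)=(0,0,1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense} and symmetry, we may assume that $\rho=1$.
Suppose that $\max\{\alpha,\beta\}<1$. Replacing both $a$ and $b$ by $\max\{a,b\}$ gives an admissible sequence with $a=b$ and $\beta\mu=\alpha^2<1$, contrary to Lemma~\ref{lem:sparse}.
Thus $(\alpha,\beta)$ is $(1,0)$ or $(0,1)$. The second pair is also excluded by Lemma~\ref{lem:sparse}.
\end{proof}

The next two lemmas concern sequences with $(\rho,\alpha,\beta)=(1,1,0)$. For these we put
\[
U=U_{1/2},\qquad K=V\setminus U,\qquad j=|U|,\qquad\xi=\frac{d(U)}{jn}.
\]

\begin{lemma}\label{lem:partition}
Let $(\rho,\alpha,\beta)=(1,1,0)$. Then $j\to\infty$, $j=o(n)$, and the following hold.
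\begin{enumerate}
\item[\textup{(i)}] For $u\in U$, we have $d_u=o(n)$ and $t_u=-(1+o(1))/\sqrt j$.
\item[\textup{(ii)}] For $v\in K$, the symmetric difference of $T_v$ and $U$ has $o(j)$ elements, and $t_v=(1+o(1))\sqrt j/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:mass}, $\sum_vp_vt_v^2=o(1)$, so $\|\bt_K\|=o(1)$.
Since $\|\bff\|^2=\Theta(kn^2)$, we have $t_u^2=\Theta(1/k)$ for $u\in U$.
It follows that $j=\Theta(k)=o(n)$ and $d(U)=o(jn)$.
Now $f_u+n=k+1+d_u$ gives $\|\bff_U+n\one_U\|^2=o(jn^2)$. Hence
\begin{equation}\label{eq:t-shape}
h(U)=(1-o(1))jn,\qquad\|\bff\|=(1+o(1))n\sqrt j,\qquad\|\bt+\one_U/\sqrt j\|=o(1).
\end{equation}

Let $v$ be any vertex, and put $\bx=\be_v-\frac{h_v}{h(U)}\one_U$. Then $\bh\T\bx=0$, and
\begin{equation}\label{eq:x-energy}
\bx\T Q\bx=b\,\bx\T\bar D\bx-\bx\T B\bx\le b\Bigl(h_v+\frac{h_v^2}{h(U)}\Bigr)+\frac{2jh_v}{h(U)}.
\end{equation}
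Since $\beta=0$, Lemma~\ref{lem:rows}(i) gives $\|\Pi Y\bx\|=o(\sqrt{h_v})$. We have
\[
Y\bx=\one_{T_v}-\frac{h_v}{h(U)}B\one_U-b\bar D\bx,\qquad\|b\bar D\bx\|=O(bh_v)=o(\sqrt{h_v}).
\]
The entries of $j\one-B\one_U$ lie in $[0,j]$ and have sum $jn-h(U)=o(jn)$. Thus $\|\Pi B\one_U\|=o(j\sqrt n)$.
Consequently $\|\Pi\one_{T_v}\|=o(\sqrt{h_v})$. By Eqs.~\eqref{eq:projection} and~\eqref{eq:t-shape},
\begin{equation}\label{eq:dichotomy}
\frac{h_v}n+\frac{|T_v\cap U|}{j}\cdot\frac{|T_v\cap U|}{h_v}=1-o(1)\qquad(v\in V).
\end{equation}

The second term in Eq.~\eqref{eq:dichotomy} is at most $j/h_v$.
For $v\in U$ this is $o(1)$, so $d_v=o(n)$.
For $v\in K$ the second term is at least $1/2-o(1)$, so $h_v=O(j)=o(n)$.
Both factors of the second term then tend to $1$, which proves the assertion about $T_v$.

It follows that $k=(2+o(1))j$. The values of $t_v=(k-h_v)/\|\bff\|$ now follow from Eq.~\eqref{eq:t-shape}.
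Finally, $G$ is connected, so some $v\in K$ has $1\le|U\setminus T_v|=o(j)$. Hence $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:estimates}
Let $(\rho,\alpha,\beta)=(1,1,0)$. Then the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\one_Z\T A\one_Z=o(d(Z))$ for every nonempty $Z\subseteq U$.
\item[\textup{(ii)}] $a\sqrt n\ge1+(\frac12-o(1))\,j/n-(\frac12+o(1))\,\xi-O(n^{-1/2})$.
\item[\textup{(iii)}] $\xi\le(1+o(1))\,b\sqrt n+o(j/n)+O(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from Eq.~\eqref{eq:local}, since $a+d(U)/m=O(n^{-1/2}+\xi j/n)=o(1)$.

(ii) For $u\in U$, put $g_u=|N_G(u)\cap U|$. Lemma~\ref{lem:partition} gives
\[
|(X\bt)_u|=O\Bigl(\frac{d_u\sqrt j}n+\frac{g_u}{\sqrt j}+\frac{d_u}{\sqrt{jn}}\Bigr).
\]
By Eq.~\eqref{eq:local} with $\by=\one_U$, we have $\sum_{u\in U}g_u^2/d_u=O(1/n+\xi^2j^2/n^2)\,\xi jn$. Hence
\[
\frac1j\sum_{u\in U}\frac{(X\bt)_u^2}{d_u}=O\Bigl(\frac{\xi j}n+\frac\xi j\Bigr)=o(\xi).
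\]
Averaging Eq.~\eqref{eq:R1} over $U$ gives $\theta a\ge1-(1+o(1))\xi-O(n^{-1/2})$.
Since $b=o(a)$ and $\min_vh_v=(1+o(1))j$, we have
\[
\theta=1+a(n-1)-(a-b)\min_vh_v=an-(1+o(1))aj+O(1).
\]
Using $a^2n\to1$, we obtain
\[
a^2n-1\ge(1-o(1))j/n-(1+o(1))\xi-O(n^{-1/2}).
\]
Division by $a\sqrt n+1=2+o(1)$ gives (ii).

(iii) Let $v\in K$. We have $(Y\bt)_v=(B\bt)_v-bh_vt_v$, where $|(B\bt)_v|\le\sqrt{h_v}$ and $bt_v\sqrt{h_v}=o(j/n)$.
So the Cauchy--Schwarz inequality and Lemma~\ref{lem:partition} give
\begin{align*}
\frac{(Y\bt)_v^2}{h_v}&\le\sum_{y\in T_v}t_y^2+o(j/n)
=1-\sum_{y\in K\setminus T_v}t_y^2-\sum_{y\in U\setminus T_v}t_y^2+o(j/n)\\
&=1-(1+o(1))\frac jn-(1+o(1))\frac{|U\setminus T_v|}j.
\end{align*}
We also have $h_v/n=(1+o(1))j/n$, $\theta b=(1+o(1))b\sqrt n$ and $\theta h_v/\bar m=O(n^{-1/2})$.
Therefore Eq.~\eqref{eq:R2} yields
\[
|U\setminus T_v|/j\le(1+o(1))b\sqrt n+o(j/n)+O(n^{-1/2}).
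\]
The sum of $|U\setminus T_v|$ over $v\in K$ is the number of edges of $G$ between $U$ and $K$.
By (i), this number is $(1-o(1))\xi jn$, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:stability}
Fix $C<\frac32\sqrt[3]2$. If $n$ is sufficiently large and $G$ is any graph of order $n$ with
\[
\nu(G)+\nu(\bar G)\le n^{-1/2}+Cn^{-5/6},
\]
then $G$ or $\bar G$ is isomorphic to $\cS_{n,j}$ for some $2\le j\le n/2$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples of arbitrarily large order.
By Lemma~\ref{lem:chung}, both $G$ and $\bar G$ are connected when $n$ is large.
Take $a=\nu(G)$ and $b=\nu(\bar G)$, and pass to an admissible subsequence.
By Lemma~\ref{lem:limit} and symmetry, we may assume that $(\rho,\alpha,\beta)=(1,1,0)$.
Lemma~\ref{lem:estimates}(ii) and (iii) give
\[
1+Cn^{-1/3}\ge(a+b)\sqrt n\ge1+\bigl(\tfrac12-o(1)\bigr)\bigl(j/n+b\sqrt n\bigr)-O(n^{-1/2}).
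\]
Hence
\begin{equation}\label{eq:scales}
j=O(n^{2/3}),\qquad b=O(n^{-5/6}),\qquad bj=o(1).
\end{equation}

Applying Lemma~\ref{lem:local} to an edge of $\bar G$ inside $K$ would give $(1-o(1))/j\le b+O(1/n)$, contrary to Eq.~\eqref{eq:scales}.
So $K$ is a clique of $G$, and $T_v\subseteq U$ for all $v\in K$.

Choose $u\in U$ such that $S=N_G(u)\cap K$ has maximum size $s$. Then $1\le s=o(n)$. Put
\[
\bx=\be_u-\frac{h_u}{h(U)}\one_U,\qquad\by=\one_S-\frac{h(S)}{h(K)}\one_K.
\]
These vectors have disjoint supports and are orthogonal to $\bh$.
By Eq.~\eqref{eq:x-energy} and $j\to\infty$, we have $\bx\T Q\bx\le(1+o(1))bn+3$.
Since $K$ is independent in $\bar G$, we have $\by\T Q\by=b\,\by\T\bar D\by\le bjs$ and $\one_U\T B\by=\bh\T\by=0$. Thus
\[
\bx\T Q\by=-\be_u\T B\by=\frac{h(S)}{h(K)}(|K|-s)=(1+o(1))s.
\]
The Cauchy--Schwarz inequality for $Q$, together with $bj=o(1)$, gives
\begin{equation}\label{eq:b-bound}
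b^2jn\ge(1-o(1))s.
\end{equation}

By Eqs.~\eqref{eq:scales} and~\eqref{eq:b-bound}, $s=O(1)$.
Lemma~\ref{lem:estimates}(i) then gives $d(U)\le(1+o(1))sj$, so $\xi=O(1/n)$.
Combining Lemma~\ref{lem:estimates}(ii), Eq.~\eqref{eq:b-bound} and the AM--GM inequality, we obtain
\[
Cn^{-5/6}\ge a+b-n^{-1/2}\ge(1-o(1))\Bigl(\frac j{2n^{3/2}}+\sqrt{\frac s{jn}}\Bigr)-O(n^{-1})
\ge\bigl(\tfrac32-o(1)\bigr)s^{1/3}n^{-5/6}.
\]
Therefore $s=1$ for large $n$.

Let $Z$ be the set of vertices of $U$ that have a $G$-neighbor in $U$.
Since $s=1$, each vertex of $Z$ has at least half of its $G$-neighbors in $Z$. So $Z=\varnothing$ by Lemma~\ref{lem:estimates}(i).
Thus all vertices of $U$ are pendant in $G$.
If two of them had a common neighbor, then Lemma~\ref{lem:local} for these three vertices would give $\sqrt{2/n}\le a+O(1/n)$, contrary to $\alpha=1$.
Hence $G\cong\cS_{n,j}$, a contradiction.
\end{proof}

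\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $G$ minimize $\nu(G)+\nu(\bar G)$ among all graphs of order $n$.
By Lemma~\ref{lem:spider}, the minimum is at most $n^{-1/2}+\frac32n^{-5/6}$ for large $n$.
By Lemma~\ref{lem:stability} with $C=\frac32$, the graph $G$ or its complement is isomorphic to some $\cS_{n,j}$.
All assertions now follow from Lemma~\ref{lem:spider}.
\end{proof}

\section{Applications}

\subsection{A bound for every order}

\begin{corollary}\label{cor:all}
Conjecture~\ref{conj} holds. For sufficiently large $n$ one can take $c=1$, and no larger constant is possible.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{thm:sum}.
Only finitely many graphs remain, so it suffices to show that $\lambda_2(G)+\lambda_2(\bar G)<2$ for every graph of order $n\ge3$.
If one of the two graphs is disconnected, this follows from Lemma~\ref{lem:chung}.
Otherwise both contain an induced path on four vertices, by a theorem of Seinsche~\cite{Seinsche}.
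The adjacency matrix of this path has two positive eigenvalues.
By interlacing and Sylvester's law of inertia, $\nu(G)>0$ and $\nu(\bar G)>0$.
\end{proof}

\subsection{The product of the spectral gaps}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $G$ maximize the product among all graphs of order $n$.
By Lemma~\ref{lem:spider}, the maximum is at least $1-n^{-1/2}-\frac32n^{-5/6}$ for large $n$.
The AM--GM inequality gives
\[
\nu(G)+\nu(\bar G)\le2-2\sqrt{\lambda_2(G)\lambda_2(\bar G)}\le n^{-1/2}+\tfrac32n^{-5/6}+O(n^{-1}).
\]
By Lemma~\ref{lem:stability} with $C=\frac85$, the graph $G$ or its complement is isomorphic to some $\cS_{n,j}$.
Lemma~\ref{lem:spider} gives $j=(1+o(1))n^{2/3}$.
For such $j$ we have $a_{n,j}b_{n,j}=O(n^{-4/3})$, so the expansion also follows from Lemma~\ref{lem:spider}.
\end{proof}

\subsection{The smaller of the two spectral gaps}

The graphs in the next lemma are close to split graphs formed from Paley designs.
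Split graphs formed from symmetric designs were used by Mohammadian and Tayfeh-Rezaie~\cite[Example~5]{MTR} in their study of graphs with four Laplacian eigenvalues.

\begin{lemma}\label{lem:paley}
There are graphs $G_n$ of order $n$ with $\max\{\nu(G_n),\nu(\bar G_n)\}\le(\sqrt{2/3}+o(1))n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $q$ be the least odd prime with $q\ge n/2$. By the prime number theorem, $q=(\frac12+o(1))n$.
Let $\chi$ be the quadratic character of $\mathbb F_q$.
The matrix $M=(\chi(x-y))_{x,y\in\mathbb F_q}$ satisfies $MM\T=qI-J$, so $\|M\|=\sqrt q$.

Take disjoint vertex sets $K$ and $U$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, each labeled by distinct elements of $\mathbb F_q$.
In $G_n$, let $K$ be a clique and $U$ an independent set, and join $x\in K$ to $y\in U$ when $\chi(x-y)=1$.
The $K\times U$ block of $A$ is $\frac12(J+F)$, where $F$ is a submatrix of $M-I$. Hence $\|F\|\le\sqrt q+1$.
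The degrees are $(\frac34+o(1))n$ on $K$ and $(\frac14+o(1))n$ on $U$.

Let $\bx$ lie in the hyperplane $\one_K\T\bx=0$. Then
\[
\bx\T A\bx\le(\sqrt q+1)\|\bx_K\|\,\|\bx_U\|,\qquad
\bx\T D\bx\ge\Bigl(\frac{\sqrt3}2-o(1)\Bigr)n\,\|\bx_K\|\,\|\bx_U\|.
\]
By the Courant--Fischer theorem, $\nu(G_n)\le(\sqrt{2/3}+o(1))n^{-1/2}$.
The same argument applies to $\bar G_n$, with $K$ and $U$ interchanged and $F$ replaced by $-F\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Lemma~\ref{lem:paley} gives the lower bound on the maximum.
If the upper bound fails, then for some $\alpha\in(0,\sqrt{2/3})$ there are graphs of arbitrarily large order with $\nu(G),\nu(\bar G)\le\alpha/\sqrt n$.
These graphs and their complements are connected.
Take $a=b=\alpha/\sqrt n$ and pass to an admissible subsequence.
Lemma~\ref{lem:dense} excludes $0<\rho<1$, so by symmetry we may assume that $\rho=1$.
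Since $\beta\mu=\alpha^2<1$, Lemma~\ref{lem:sparse} gives $\alpha\ge1$, a contradiction.
\end{proof}

\section{A problem on graphs of small order}

Our proofs pass to limits, so they give no explicit threshold for $n$ in Theorems~\ref{thm:sum} and~\ref{thm:product}.
Some threshold is needed. The self-complementary cycle $C_5$ has $\nu(C_5)=(\sqrt5-1)/4$, which is smaller than $a_{5,2}=b_{5,2}=(\sqrt{13}-1)/6$.
The weaker bound $2-n^{-1/2}$ may nevertheless hold for every $n\ge4$.

\begin{problem}
Find the least $n_0$ such that the conclusion of Theorem~\ref{thm:sum} holds for all $n\ge n_0$.
Does every graph of order $n\ge4$ satisfy $\lambda_2(G)+\lambda_2(\bar G)<2-n^{-1/2}$?
\end{problem}

\end{document}
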